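\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The geometric Neumann problem for the Liouville equation beyond finite area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\Delta v+2Ke^v=0$ in the upper half-plane, with $v_t=c_1e^{v/2}$ on the positive real axis and $v_t=c_2e^{v/2}$ on the negative one. G\'alvez, Jim\'enez and Mira classified the solutions of finite area. For $K=-1$ we classify all solutions, with no further hypothesis. They depend on finitely many parameters, and their Schwarzian has poles of order at most four. For any $K$, a solution is given by an elementary formula as soon as the area $A(r)$ of $\{1/r<|z|<r\}$ satisfies $\liminf A(r)/\sqrt r=0$, and this threshold is optimal. We also list explicitly all solutions with $K=-1$ and no boundary singularity.
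\end{abstract}

\section{Introduction}

A conformal metric $e^v|dz|^2$ has constant curvature $K$ exactly when $\Delta v+2Ke^v=0$. If each boundary arc is also required to have constant geodesic curvature, one obtains the geometric Neumann problem for this equation. We address the following question: \emph{which solutions does the problem have when the area is not assumed to be finite?}

Throughout, $z=s+it$ and $K\in\{-1,0,1\}$. The simplest case is
\begin{equation}\label{lio}
\Delta v+2Ke^v=0\ \text{ in }\R^2_+=\{t>0\},\qquad v_t=c\,e^{v/2}\ \text{ on }\partial\R^2_+ .
\end{equation}
It was solved under integral finiteness conditions in \cite{LZ,Ou,Zha}. G\'alvez and Mira \cite{GM} described the general solution in terms of locally univalent meromorphic functions. For $K=-1$, solutions of infinite area occur as blow-up profiles in the prescribed curvature problem, and are treated in \cite{LMR} through that implicit description.

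With a boundary singularity at the origin, the problem becomes
\[
\left\{\begin{array}{ll}
\Delta v+2Ke^v=0&\text{in }\R^2_+,\\[1mm]
v_t=c_1e^{v/2}&\text{on }I_1=(0,\infty),\\[1mm]
v_t=c_2e^{v/2}&\text{on }I_2=(-\infty,0),
\end{array}\right.\tag{$P$}
\]
for $v\in C^2(\Omega)$, where $\Omega=\overline{\R^2_+}\setminus\{0\}$. Jost, Wang and Zhou \cite{JWZ} solved $(P)$ for $K=1$, assuming finite area, finite boundary length and a conical singularity. G\'alvez, Jim\'enez and Mira \cite{GJM} kept only the finite area condition, and proved for every $K$ that $v$ is then one of their explicit \emph{canonical solutions}. Without that condition they gave a representation formula, which involves an undetermined meromorphic function on $\C^*$. We know of no stronger classification for $(P)$. The recent extension of \eqref{lio} to the $n$-Laplacian in \cite{DGHP} also assumes finite mass.

Our aim is to remove the finite area condition when $K=-1$, and to replace it by the optimal growth condition in general. We put
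\[
A(r)=\int_{\R^2_+\cap\{1/r<|z|<r\}}e^v .
\]

In Theorem \ref{hyp} we find \emph{all} solutions of $(P)$ for $K=-1$. Each comes from an explicit surface, a \emph{fan} or a \emph{double fan}, built from a disk and a circular arc or from two disks and two points. For given $c_1,c_2$ there are at most six real parameters.

In Theorem \ref{gap} we show, for every $K$, that
\begin{equation}\label{small}
\liminf_{r\to\infty}A(r)/\sqrt r=0
\end{equation}
forces $v$ to be one of the \emph{elementary solutions} \eqref{elem}. The elementary solutions of finite area are the canonical ones, so this contains the main theorem of \cite{GJM}. The number $0$ in \eqref{small} cannot be replaced by any positive bound.

Both results rest on Theorem \ref{loc}, which concerns a single boundary singularity. It shows in particular that for $K=-1$ the Schwarzian always has a pole of order at most four there. This is a boundary version of the theorem of Nitsche and Heins \cite{Nit,Hei} on interior singularities, where the order is at most two. Corollary \ref{exist} determines when $(P)$ is solvable for $K=-1$. Corollary \ref{smooth} gives closed formulas for all solutions of \eqref{lio} with $K=-1$, and Corollary \ref{many} treats any finite number of singularities.

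Some of the ideas have precedents without boundary. Nevanlinna \cite{Nev} showed that locally univalent meromorphic functions of finite order in $\C$ have polynomial Schwarzian. Eremenko, Gui, Li and Xu \cite{EGLX} combined this with asymptotic integration to prove that the growth of entire solutions with $K=1$ is quantized; see also \cite{BEL}, and \cite{LX} for flat metrics on a punctured disk. Theorem \ref{loc} follows the same two stages. Its first stage needs a different argument, because for $K=-1$ nothing is assumed about growth near the boundary. The exclusion of non-real critical rays appears, in another setting, in Langley's paper \cite{La1}. Fans are bordered relatives of the surfaces with logarithmic ends of \cite{Nev}.

Section 2 introduces the model solutions, and Section 3 collects the tools. Theorems \ref{loc}, \ref{hyp} and \ref{gap} are proved in Sections 4, 5 and 6. Section 7 contains Corollaries \ref{smooth} and \ref{many}.

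\section{The model solutions}

Let $\Sigma_K$ be $\overline\C$, $\C$ or the unit disk $\D$ for $K=1,0,-1$ respectively, with the metric $ds_K^2=4|d\zeta|^2/(1+K|\zeta|^2)^2$. We call $I_1,I_2$ the \emph{sides} of $\Omega$, and $0,\infty$ its \emph{ends}. The map $z\mapsto-1/z$ exchanges the sides and exchanges the ends.

A map $g$ is \emph{admissible} if it is meromorphic and locally univalent near $\Omega$, and sends each $I_i$ into a circle $\cC_i\subset\overline\C$. We denote by $D_i$ the component of $\overline\C\setminus\cC_i$ that receives the points of $\R^2_+$ close to $I_i$. If $g$ is admissible with values in $\Sigma_K$, then
\begin{equation}\label{rep}
v=\log\frac{4|g'|^2}{(1+K|g|^2)^2}
\end{equation}
solves $(P)$. Here $-c_i/2$ is the geodesic curvature of $\cC_i$ for $ds_K^2$, with respect to the normal pointing into $D_i$.

\subsection{Analytic description: elementary solutions}

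\begin{definition}
A solution of $(P)$ is \emph{elementary} if it is given by \eqref{rep} with $g=\psi\circ f$, where $\psi$ is a M\"obius transformation and $f$ is one of $z^\gamma$, $\log z$, $z^{i\gamma}$, with $\gamma>0$.
\end{definition}

Expanding \eqref{rep} gives
\begin{equation}\label{elem}
v=2\log\frac{|f'|}{b_1|f|^2+\Re(\mu f)+b_2},\qquad 4b_1b_2-|\mu|^2=K,
\end{equation}
where $b_1,b_2\in\R$, $\mu\in\C$, and the denominator is positive on $\Omega$. The solutions with $f=z^{i\gamma}$ define metrics invariant under a dilation, so they have infinite area. Among the others, those of finite area are the canonical solutions \cite[Sections 2 and 6]{GJM}.

\subsection{Geometric description: fans}

Let $D\subset\C$ be a bounded open disk. Let $\sigma:(\alpha,\beta)\to D$, with $-\infty\le\alpha<\beta\le\infty$, be a unit speed curve of constant Euclidean curvature $\kappa\ge0$. Thus $\sigma$ is a segment, or a counterclockwise circular arc that may cover its circle many times. Its \emph{vertices} are $p=\sigma(\alpha)$ if $\alpha$ is finite, and $q=\sigma(\beta)$ if $\beta$ is finite.

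Let $\nu=-i\sigma'$ be the right normal. We extend $\sigma$ and $\nu$ to $\R$ by letting the normal rotate about the vertices:
\[
(\sigma,\nu)(u)=\big(p,\nu(\alpha)e^{i(u-\alpha)}\big)\ \ (u\le\alpha),\qquad
(\sigma,\nu)(u)=\big(q,\nu(\beta)e^{i(u-\beta)}\big)\ \ (u\ge\beta).
\]
Put $\Phi(u,\rho)=\sigma(u)+\rho\,\nu(u)$, and let $R(u)$ be the largest $\rho\ge0$ with $\Phi(u,\rho)\in\overline D$. The function $R$ is continuous. Let $J$ be the component of $\{R>0\}$ that contains $(\alpha,\beta)$.

\begin{definition}
The \emph{fan} of $(D,\sigma)$ is the surface
\[
F(D,\sigma)=\{(u,\rho):u\in J,\ 0<\rho\le R(u)\}\cup\big((\alpha,\beta)\times\{0\}\big),
\]
together with the map $\Phi$. Its \emph{inner side} is $\rho=0$ and its \emph{outer side} is $\rho=R(u)$.

Let $D_1,D_2$ be bounded disks, and let $p\ne q$ be points of $\overline{D_1}\cap\overline{D_2}$. Their \emph{double fan} is obtained by gluing the fans $F(D_1,[p,q])$ and $F(D_2,[q,p])$ of the two oriented segments along their inner sides.
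\end{definition}

Each of these surfaces is homeomorphic to $\R\times[0,1]$. The map $\Phi$ is locally injective, and we use it to pull back the conformal structure and the Euclidean metric. On a fan,
\begin{equation}\label{flat}
|d\Phi|^2=d\rho^2+j^2du^2,\qquad j=1+\kappa\rho\ \text{ for }\alpha<u<\beta,\quad j=\rho\ \text{ otherwise}.
\end{equation}
If a vertex lies in the open disk $D$, the fan winds around it infinitely often.

\begin{lemma}\label{unif}
For every fan or double fan $F$ there is a conformal homeomorphism $h:\Omega\to F$, unique up to $z\mapsto\lambda z$ and $z\mapsto-\lambda/z$ with $\lambda>0$. The map $g=\Phi\circ h$ is bounded and admissible.
\end{lemma}

\begin{proof}
We first check that a limit of $\Phi$ along a divergent path in $F$ must be a vertex. Suppose it is not. The points added to a fan by taking its closure in $\R^2$ are mapped to vertices. So the path eventually stays in one fan, and $u\to\pm\infty$ along it. For such $u$ we have $\Phi=o+\rho'\nu(u)$, where $\nu$ rotates at constant nonzero speed. Here either $o$ is a vertex and $\rho'=\rho$, or $o$ is the center of $\sigma$ and $\rho'=\rho+1/\kappa$. Convergence of $\Phi$ forces $\rho'\to0$, so the limit is a vertex after all.

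The double of $F$ is conformally an annulus $\{r_1<|z|<r_2\}$ with $0\le r_1<r_2\le\infty$. Its reflection preserves both ends, so after a rotation it is $z\mapsto\bar z$, and $F$ is the upper half of the annulus. If $r_2<\infty$, Fatou's theorem gives radial limits of $\Phi$ almost everywhere on the semicircle $|z|=r_2$. They take at most two values, which contradicts the uniqueness theorem of F. and M. Riesz. So $r_2=\infty$, and likewise $r_1=0$. Admissibility follows by Schwarz reflection.
\end{proof}

We call these maps $g$ \emph{fan maps}.

\section{Preliminaries}

It is convenient to place the singularity of the local problem at infinity. Let $E=\{z\in\Omega:|z|\ge1\}$, and let $(L)$ be problem $(P)$ for $v\in C^2(E)$. Any isolated boundary singularity is brought to this form by a real M\"obius change of variable. Admissible maps on $E$ are defined as on $\Omega$.

We use the following facts from \cite[Section 3]{GJM}. Every solution of $(P)$ or $(L)$ has the form \eqref{rep} for an admissible \emph{developing map} $g$ with values in $\Sigma_K$. This map is unique up to orientation preserving isometries of $\Sigma_K$. The \emph{Schwarzian}
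\[
Q=v_{zz}-\tfrac12v_z^2=\{g,z\}
\]
extends holomorphically across the sides, with $Q(\bar z)=\overline{Q(z)}$.

Recall also that $g$ is a M\"obius image of any quotient of two independent solutions of
\begin{equation}\label{ode}
y''+\tfrac12Qy=0 .
\end{equation}
In particular, a solution of $(P)$ is elementary if and only if $z^2Q$ is constant. An \emph{asymptotic value} of $g$ at an end is a limit of $g$ along a path in $\Omega$ tending to that end.

\begin{lemma}\label{reg}
Let $g$ be admissible on $E$, with $Q=O(z^{-2})$. Then $|zg'|/(1+|g|^2)$ is bounded. Moreover, either $g$ has a limit at $\infty$, which lies in $\cC_1\cap\cC_2$, or $g$ has no asymptotic value and maps a neighborhood of $\infty$ in $E$ onto a closed annulus.
\end{lemma}

\begin{proof}
The point $\infty$ is a regular singularity of \eqref{ode}, and its exponent difference $\gamma$ has real square. Let $f$ be the quotient of the Frobenius solutions. Below, $H$ is holomorphic at $\infty$ with $H(\infty)=1$.

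If $\gamma\ge0$, then $f=z^\gamma H+b\log z$, with $b\neq0$ when $\gamma=0$. So $f\to\infty$. If $\gamma\neq 0$ is imaginary, then $f=z^\gamma H$. The two solutions are conjugate on $I_1$, so $|H|=1$ on the real axis. Hence $f=\zeta^\gamma$ in the coordinate $\zeta=zH^{1/\gamma}$, which is real on the real axis. This gives the second alternative. In both cases $|zf'|\le C(1+|f|)$ near $\infty$.
\end{proof}

For irregular singularities we quote Hille's asymptotic integration; see \cite[\S7.4]{Hil} and \cite[Section 2]{La2}.

\begin{lemma}\label{hille}
Let $Q=az^{m-2}(1+O(1/z))$ be meromorphic at $\infty$, with $a\ne0$ and $m\ge1$, and let $ae^{im\theta_0}>0$. For large $|z|$ in the sector $|\arg z-\theta_0|\le3\pi/(2m)$ of the Riemann surface of $\log z$, equation \eqref{ode} has solutions
\[
y_\pm=(Q/2)^{-1/4}e^{\pm iZ}(1+o(1)),\qquad Z=\int (Q/2)^{1/2}dz .
\]
\end{lemma}

The last tool bounds the Schwarzian in terms of the area. Write $B_r=\{|z|<r\}$.

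\begin{lemma}\label{disk}
Let $u\in C^2(\overline{B_4})$ solve $\Delta u+2Ke^u=0$, with Schwarzian $Q_u$. Put $M=\int_{B_4}e^u$ and $L=\int_{B_1}|u|$. Then, for an absolute constant $C$,
\[
\int_{B_2}|u|\le C(M+L),\qquad |Q_u(0)|\le C(1+M+L)^2 .
\]
\end{lemma}

\begin{proof}
Write $u=h+P$, where $P(z)=\frac1{2\pi}\int_{B_4}\log|z-\zeta|\,\Delta u(\zeta)$ and $h$ is harmonic. The $L^1(B_4)$ norms of $P$ and $P_z$ are at most $CM$. Since $u\le e^u$, the mean value property gives $h\le C_1M$ on $B_3$. It also gives $|h(0)|\le C(M+L)$. By Harnack's inequality for $C_1M-h$, we get $|h|\le C(M+L)$ on $B_2$. This proves the first estimate, and shows that $|h_z|\le C(M+L)$ on $B_1$.

Fix a radial $\varphi\in C_c^\infty(B_1)$ of integral one. As $Q_u$ is holomorphic,
\[
Q_u(0)=\int u\,\varphi_{zz}-\frac12\int\big(h_z^2+2h_zP_z+P_z^2\big)\varphi .
\]
Only the term with $P_z^2$ remains to be estimated. We symmetrize its kernel, a device familiar from the theory of vortex sheets \cite{Del}. Let $\hat\varphi(\zeta)=\int\varphi(z)/(z-\zeta)$, which is a smooth function. Then
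\[
\int P_z^2\varphi=\frac1{16\pi^2}\int_{B_4}\int_{B_4}\frac{\hat\varphi(\zeta)-\hat\varphi(\zeta')}{\zeta-\zeta'}\,\Delta u(\zeta)\,\Delta u(\zeta').
\]
The kernel is bounded, so this is at most $CM^2$ in modulus.
\end{proof}

\section{The local problem: proof of Theorem \ref{loc}}

Suppose that $Q$ is meromorphic at $\infty$. We define the \emph{degree} $m$ of this end to be $0$ if $Q=O(z^{-2})$. Otherwise we define it by
\[
Q=az^{m-2}(1+O(1/z)),\qquad a\in\R\setminus\{0\},\quad m\ge1 ,
\]
so that $Q\,dz^2$ has a pole of order $m+2$. For $m\geq1$, an angle $\theta\in[0,\pi]$ is \emph{critical} if $ae^{im\theta}>0$. A side is critical if its direction is critical, and $n_0$ denotes the number of critical angles in $(0,\pi)$. We write $|D_i|$ for the area of $D_i$ with respect to $ds_K^2$.

\begin{theorem}\label{loc}
Let $v$ solve $(L)$, with developing map $g$, and let $A_\infty(r)=\int_{E\cap B_r}e^v$. Assume that $g$ is bounded, which is automatic for $K=-1$, or that $\liminf_{r\to\infty}r^{-N}A_\infty(r)<\infty$ for some $N$. Then $Q$ is meromorphic at $\infty$. If the degree $m$ is positive, the following hold.
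\begin{enumerate}
\item[(i)] If $K\le0$, then $g$ is bounded.
\item[(ii)] If $g$ is bounded, then $m\le2$, $n_0=0$, and exactly $m$ sides are critical. For each critical side, $\overline{D_i}\subset\Sigma_K\cap\C$; in particular $c_i<2K$ if $K\le0$.
\item[(iii)] $\displaystyle\lim_{r\to\infty}\frac{A_\infty(r)}{r^{m/2}}=\frac{\sqrt{2|a|}}{m\pi}\Big(4\pi n_0+\sum_{I_i\ \mathrm{critical}}|D_i|\Big)\in(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: $Q$ is meromorphic.}
Let $w=x+iy$ and $V(w)=v(e^w)+2x$, for $x>0$ and $0<y<\pi$. Then $V$ solves the Liouville equation, with Schwarzian $\widetilde Q(w)=e^{2w}Q(e^w)-\frac12$. Put
\[
\cA(x)=\int_1^x\!\!\int_0^\pi e^V\sin^2y\,dy\,dx'\le A_\infty(e^x).
\]
If $g$ is bounded, then $e^V\le C/\sin^2y$ for $x\ge1$. To see this, apply to $g(e^w)$, on the disk of center $w$ and radius $\sin y$, the Schwarz--Pick lemma if $K=-1$ and Cauchy's estimate otherwise. So under either hypothesis there are $N'$ and $x_k\to\infty$ with
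\begin{equation}\label{seq}
\cA(x_k)\le e^{N'x_k}.
\end{equation}

For $x\ge2$ let $\delta(w)=\frac18\sin y$, and let $L(w)$ be the mean of $|V|$ on the disk $B(w,\delta(w))$. We apply Lemma \ref{disk} to $u(\zeta)=V(w+\delta\zeta)+2\log\delta$, where $\delta=\delta(w)$. On $B(w,4\delta)$ the sine of the imaginary part is at least $\frac12\sin y$. Hence $1+M+|\log\delta|\le C\Lambda(w)$, where
\[
\Lambda(w)=\frac{1+\cA(x+1)}{\sin^2y}.
\]
If $|w'-w|\le\delta/2$, then $\frac{15}{16}\delta\le\delta(w')\le\frac{17}{16}\delta$, so $B(w',\delta(w'))\subset B(w,2\delta)$. The lemma therefore gives
\begin{equation}\label{step}
L(w')\le C\big(L(w)+\Lambda(w)\big),\qquad
|\widetilde Q(w)|\le C\delta^{-2}\big(L(w)+\Lambda(w)\big)^2 .
\end{equation}

Go from $w_0=2+i\pi/2$ horizontally to $x+i\pi/2$, and then vertically to $w$. This takes $n\le C(x+\log(1/\sin y))$ steps of the kind allowed in \eqref{step}, since each full vertical step reduces the distance to the boundary by a fixed factor. Along the way $\Lambda\le\Lambda(w)$. Hence $L(w)+\Lambda(w)\le C^n(L(w_0)+\Lambda(w))$. With $C$ now depending on $v$, we obtain
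\[
\log^+|\widetilde Q(w)|\le C\Big(x+\log\frac1{|\sin y|}+\log\big(1+\cA(x+1)\big)\Big).
\]
By symmetry and periodicity of $\widetilde Q$, this holds for all $x\ge2$ and $y\notin\pi\mathbb Z$.

The left side is subharmonic in the whole half-plane $x>0$, and $\log|\sin y|$ is locally integrable. Averaging over unit disks gives
\[
\log^+|\widetilde Q(w)|\le C\big(x+\log(1+\cA(x+2))\big),\qquad x\ge3,\ y\in\R .
\]
By \eqref{seq}, $|Q|$ is bounded by a fixed power of $|z|$ on the circles $|z|=e^{x_k-2}$. Cauchy's estimates for the Laurent coefficients show that $Q$ is meromorphic at $\infty$.

\medskip\noindent
\textbf{Step 2: a normal form in sectors.}
Let $m\ge1$. Since $a$ is real, each of the $m$ intervals $[l\pi/m,(l+1)\pi/m]\subset[0,\pi]$ has exactly one critical endpoint. So for large $r_0$ the sets
\[
S=\{z\in E:|z|\ge r_0,\ |\arg z-\theta_0|\le\pi/m\},\qquad\theta_0\text{ critical},
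\]
cover $E\setminus B_{r_0}$ and have disjoint interiors.

Fix $\theta_0$ and put $\xi=\frac{\sqrt{2|a|}}m(ze^{-i\theta_0})^{m/2}$. In Lemma \ref{hille} we may take $Z\sim\xi$. Writing $y_+/y_-=e^{2iW}$, we get
\begin{equation}\label{normal}
g=\psi(e^{2iW}),\qquad W=\xi(1+o(1))\ \text{ for }|\arg\xi|\le3\pi/4,
\end{equation}
with $\psi$ a M\"obius transformation. By Cauchy's estimate, $dW/d\xi\to1$ for $\Re\xi\ge0$. So $W$ is injective on the part of this half-plane where $|\xi|$ is large. By Rouch\'e's theorem, it takes there all large values with $|\arg W|\le\pi/4$.

If $\theta_0\in\{0,\pi\}$, we take $Z$ real on the critical side and $y_-(z)=\overline{y_+(\bar z)}$. Then $W$ is real for real $\xi$, and $\Im W$ has the sign of $\Im\xi$.

It follows that $e^{2iW}$ maps $S$ onto $G\setminus\{0,\infty\}$, where
\[
G=\overline\D\ \text{ if }\theta_0=0,\qquad G=\overline\C\ \text{ if }0<\theta_0<\pi,\qquad G=\overline\C\setminus\D\ \text{ if }\theta_0=\pi .
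\]
For a critical side $I_i$ we have $\psi(G)=\overline{D_i}$.

\medskip\noindent
\textbf{Step 3: proof of (i) and (ii).}
For (i) we need only consider $K=0$ under the area hypothesis. As $g$ omits $\infty$, a pole of $\psi$ in $G$ could only be $0$ or $\infty$. Then $g$ would be an affine function of $e^{\mp2iW}$, and we would have $|g'|\ge\exp(\varepsilon|z|^{m/2})$, for some $\varepsilon>0$, far out in an open subsector of $S$. This contradicts the area hypothesis. So $\psi$ is bounded on $G$ for every critical angle, and $g$ is bounded.

Now let $g$ be bounded. Then $\psi$ is bounded on $G$, so $G\ne\overline\C$ and $n_0=0$. The critical endpoint of each of the $m$ intervals is thus $0$ or $\pi$. Hence $m\le2$, and exactly $m$ sides are critical. For a critical side, $\overline{D_i}$ is a bounded disk, and $g$ takes all its values except possibly one interior point. So $\overline{D_i}\subset\Sigma_K$. The boundary of a compact disk has geodesic curvature greater than $0$ in $\Sigma_0$, and greater than $1$ in $\Sigma_{-1}$. This gives $c_i<2K$.

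\medskip\noindent
\textbf{Step 4: proof of (iii).}
Let $\omega$ be the area density of the pull-back of $ds_K^2$ by $W\mapsto\psi(e^{2iW})$, on the plane or half-plane where $e^{2iW}\in G$. It is $\pi$-periodic, and its integral over a period strip is the area $|\psi(G)|$. As $\psi(G)$ is compact in $\Sigma_K$, we have $\omega\le Ce^{-4|\Im W|}$.

Let $T=\frac{\sqrt{2|a|}}mr^{m/2}$. The area of $S\cap B_r$ is the integral of $\omega$ over $W(S\cap B_r)$. By \eqref{normal}, this set lies in $B_{2T}$, and it meets each fixed horizontal line of that plane or half-plane in $\{0<\Re W<T\}$, up to a set of length $o(T)$. By dominated convergence, the area is $(1+o(1))\,T|\psi(G)|/\pi$. Summing over the critical angles gives (iii).
\end{proof}

\begin{corollary}\label{asy}
A bounded admissible map $g$ on $E$ has at most one asymptotic value at $\infty$. Suppose it has one, $q$. Then for each $i$, either $g\to q$ along $I_i$, so that $q\in\cC_i$, or $D_i$ is bounded and $q\in D_i$. The degree $m$ is the number of indices $i$ with $q\in D_i$.
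\end{corollary}

\begin{proof}
Apply Theorem \ref{loc} with $K=0$. For $m=0$ use Lemma \ref{reg}.

For $m\ge1$, consider the sector $S$ at a critical side $I_i$. Since $W\to\infty$, the function $e^{2iW}$ has no limit in $\C^*$ along any path to $\infty$ in $S$. So the only possible asymptotic value in $S$ is the point $q_i\in D_i$ given by $\psi(0)$ for $i=1$ and by $\psi(\infty)$ for $i=2$. It is the limit of $g$ along the other edge of $S$.

If $m=1$, that edge lies on the other side, and we are done. If $m=2$, it lies on the imaginary axis, so $q_1=q_2$. A path with a different limit would eventually avoid this axis and stay in one sector, which is impossible.
\end{proof}

\section{Negative curvature: proof of Theorem \ref{hyp}}

\begin{theorem}\label{hyp}
Every bounded admissible map on $\Omega$ is a fan map. Consequently, the solutions of $(P)$ with $K=-1$ are exactly the functions \eqref{rep} in which $g$ is a fan map sending each $I_i$ to a curve in $\D$ of geodesic curvature $-c_i/2$. For all of them,
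\begin{equation}\label{heun}
Q=a_0+\frac{a_1}z+\frac{a_2}{z^2}+\frac{a_3}{z^3}+\frac{a_4}{z^4},\qquad a_l\in\R,\quad a_0,a_4\ge0 .
\end{equation}
If $c_1,c_2\ge-2$, every solution is elementary.
\end{theorem}

With $Q$ as in \eqref{heun}, equation \eqref{ode} is a doubly confluent Heun equation. The data of the fan can be read off from $g$: they are its boundary curves and its asymptotic values. For fixed $c_1,c_2<-2$, the generic double fan has eight parameters, namely the centers of $D_1,D_2$ and the points $p,q$. Isometries of $\D$ remove three and dilations of $z$ add one, which leaves six.

We shall repeatedly lift paths by $g$. Since $g$ is locally injective, a lift can be continued until it runs into the boundary or tends to an end. In the second case, the point reached by the path is an asymptotic value at that end.

\begin{lemma}\label{fan}
Let $g$ be admissible on $\Omega$, with $D_1$ bounded. Let $\Gamma$ be either $I_2$ or a simple curve in $\R^2_+$, running from $0$ to $\infty$. Let $X\subset\Omega$ be the closed region between $I_1$ and $\Gamma$. Assume that:
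\begin{enumerate}
\item[(a)] $g(X)\subset\overline{D_1}$;
\item[(b)] $g|_\Gamma$, parametrized by arc length, is a curve $\sigma$ of constant curvature $\kappa\ge0$;
\item[(c)] any asymptotic value of $g$ at an end is the limit of $g$ along $\Gamma$ at that end.
\end{enumerate}
Then there is a homeomorphism $\widetilde\Phi:F(D_1,\sigma)\to X$ with $g\circ\widetilde\Phi=\Phi$.
\end{lemma}

\begin{proof}
Write $g(\Gamma(u))=\sigma(u)$ for $\alpha<u<\beta$. The region $X$ lies to the right of $\Gamma$ and $\kappa\ge0$, so $g(X)$ contains a short tangent segment centered at each $\sigma(u)$. By (a), $\sigma$ lies in the open disk $D_1$. Hence $F=F(D_1,\sigma)$ is defined. Since $g$ is open, $X\cap g^{-1}(\cC_1)=I_1$.

Give $X$ the length metric of $|dg|$. If a sequence tends to an end, so does any sequence whose distance to it tends to zero, and the end is the same. Let $\bar u$ be the point of $[\alpha,\beta]$ nearest to $u$. Using paths that run close to $\rho=0$, we see from \eqref{flat} that
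\begin{equation}\label{dist}
\operatorname{dist}_F\big((u,\rho),(u',0)\big)\le\rho+|\bar u-u'|,\qquad\alpha<u'<\beta .
\end{equation}

\medskip\noindent
\textbf{Step 1: the normal rays.}
Let $\cC$ be the circle or line that carries $\sigma$. By (c), it contains all asymptotic values. For $u\in(\alpha,\beta)$, the ray $\Phi(u,\rho)$ misses $\cC$ when $\rho>0$, and misses $\cC_1$ when $\rho<R(u)$. So it lifts from $\Gamma(u)$ for all $\rho\le R(u)$, and the lift ends on $I_1$. This defines $\widetilde\Phi$ for $\alpha<u<\beta$.

\medskip\noindent
\textbf{Step 2: the rays from a vertex.}
Suppose that $\beta\in J$. The point $\eta(u)=\Phi(u,R(u))$ moves counterclockwise on $\cC_1$, so its lift $\tilde\eta(u)\in I_1$ is strictly increasing. For $u\in J$ with $u\ge\beta$ we have $\eta(u)\ne q$, and $q$ is the only asymptotic value at $\infty$. Hence $\tilde\eta$ continues to all these $u$. We now lift each ray backwards from $\tilde\eta(u)$.

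For $u=\beta$ the ray still misses $\cC$, so it lifts for all $\rho>0$ to a simple arc $\lambda$. By the estimate \eqref{dist} in the part of $F$ already lifted, $\lambda$ tends to $\infty$ as $\rho\to0$. Together with $[\tilde\eta(\beta),\infty)$, it bounds a region $X'\subset X$ whose closure in $\C$ misses $\Gamma$ and $0$.

For $u>\beta$ the backward lift starts in $X'$. If it met $\lambda$, both would be lifts of the same ray from $q$ through a common point. They would then coincide, contrary to $\tilde\eta(u)>\tilde\eta(\beta)$. So the lift stays in $X'$, where $q$ is the only asymptotic value, and it exists for all $\rho>0$.

The case $\alpha\in J$ is symmetric. Lifts of a continuous family of paths vary continuously. We thus obtain a continuous map $\widetilde\Phi:F\to X$ with $g\circ\widetilde\Phi=\Phi$. It sends interior to interior and boundary to boundary, so it is a local homeomorphism and a local isometry.

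\medskip\noindent
\textbf{Step 3: $\widetilde\Phi$ is a covering.}
Take a half-open path of finite length in $F$ with no limit in $F$. By \eqref{flat}, $\rho$ and $\bar u$ have finite limits along it. If the limit of $\rho$ were positive, or that of $\bar u$ were in $(\alpha,\beta)$, the path would converge. So $\rho\to0$, and $\bar u$ tends to $\alpha$ or $\beta$. By \eqref{dist}, the image of the path under $\widetilde\Phi$ tends to an end of $X$.

It follows that every compact rectifiable path in $X$ lifts to $F$, from any preimage of its initial point. So $\widetilde\Phi$ is a covering. Since $X$ is simply connected, it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $g$ be bounded and admissible. By Corollary \ref{asy}, it has at most one asymptotic value at each end, and these values lie in $\overline{D_1}\cap\overline{D_2}$. Recall that the maximum principle for bounded harmonic functions allows finitely many exceptional boundary points.

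\medskip\noindent
\textbf{Case 1: some $D_i$ is unbounded.}
We may assume that it is $D_2$. Let $\mathcal H$ be the closed convex hull of $g(\Omega)$. By the maximum principle, its extreme points lie in $\overline{g(I_1)}\cup\overline{g(I_2)}$.

If $D_i$ is unbounded, each point of $g(I_i)$ is the midpoint of a segment in $g(\Omega)$. An extreme point on $\overline{g(I_i)}$ is then an endpoint of this arc, and hence an asymptotic value. But $\mathcal H$ has interior points, so it has at least three extreme points. Therefore $D_1$ is bounded, and all extreme points lie in $\overline{D_1}$.

This is hypothesis (a) of Lemma \ref{fan} for $\Gamma=I_2$. Since $D_2$ is unbounded, (b) holds, and (c) follows from Corollary \ref{asy}. So $g$ comes from a fan.

\medskip\noindent
\textbf{Case 2: $D_1$ and $D_2$ are bounded.}
Choose a line that contains all asymptotic values and is tangent to neither circle. If there are two distinct values, the line through them has this property, since it contains two points of each closed disk. After a Euclidean motion, the line is $\R$.

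For $z\in\Omega$ with $\Im g(z)\ne0$, take the vertical ray from $g(z)$ pointing away from $\R$, and lift it from $z$ as far as possible. The ray contains no asymptotic value and $g$ is bounded. So the lift stops at a point of some side $I_i$, and we set $\chi(z)=i$.

The function $\chi$ is locally constant. Indeed, near a point of $I_i$ the map $g$ identifies $\Omega$ with a piece of the strictly convex set $\overline{D_i}$. So a nonconstant lift meets the boundary only at its endpoints, and does so transversally. If the lift is constant, the nearby lifts are short and stop on the same side.

Moreover, $\chi=i$ on $I_i\cap\{\Im g\ne0\}$. As there are no asymptotic values off $\R$, we can move along $I_i$ within $\{\Im g\neq0\}$ until $g$ reaches the top of $\cC_i$ (if $\Im g>0$) or its bottom (if $\Im g<0$). There the lift is constant.

The closures of $\{\chi=1\}$ and $\{\chi=2\}$ are thus nonempty and cover $\Omega$, so they have a common point. Let $\Gamma$ be the component of $\{\Im g=0\}$ through it. This is a properly embedded regular curve, with $\chi=1$ along one bank and $\chi=2$ along the other. It cannot meet a side, where the two banks would have the same label.

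Since $\Re g$ is strictly monotone on $\Gamma$, the curve is not closed. It therefore tends to an end in each direction, and the two limits of $g$ are different. Hence $\Gamma$ joins $0$ to $\infty$, and $g$ maps it onto the open segment between two asymptotic values $p\ne q$.

The curve $\Gamma$ cuts $\Omega$ into regions $X_1\supset I_1$ and $X_2\supset I_2$. By the maximum principle, $g(X_i)\subset\overline{D_i}$. We apply Lemma \ref{fan} to $X_1$, and to $X_2$ after the change $z\mapsto-1/z$. This shows that $g$ comes from the double fan of $(D_1,D_2,p,q)$.

\medskip
Now let $K=-1$. Developing maps are bounded, so they are fan maps. Conversely, a fan map that sends both sides into $\D$ sends $\Omega$ into $\D$ by the maximum principle, and so gives a solution. Theorem \ref{loc}(ii), applied at both ends, gives \eqref{heun}. If $c_1,c_2\ge-2$, it shows that both degrees are zero, so $z^2Q$ is constant.
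\end{proof}

\section{Area growth: proof of Theorem \ref{gap}}

\begin{theorem}\label{gap}
Let $K\in\{-1,0,1\}$. Any solution of $(P)$ that satisfies \eqref{small} is elementary. More precisely, a non-elementary solution satisfies one of the following:
\begin{enumerate}
\item[(i)] $A(r)/r^N\to\infty$ for every $N$. This is impossible for $K=-1$.
\item[(ii)] $A(r)/r^{m/2}$ has a finite positive limit for some integer $m\ge1$. If $K\le0$, then $m\le2$, $\min(c_1,c_2)<2K$, and the developing map is a fan map.
\end{enumerate}
Conversely, suppose that $K=1$ or $\min(c_1,c_2)<2K$. Then for every $\ell>0$ there is a non-elementary solution with $A(r)/\sqrt r\to\ell$.
\end{theorem}

\begin{proof}
Let $v$ be non-elementary, and suppose that $K=-1$ or that (i) fails. Then Theorem \ref{loc} applies at both ends. Let $m$ be the larger of the two degrees. If $m=0$, then $z^2Q$ is bounded on $\C^*$, hence constant, and $v$ is elementary. So $m\ge1$. The area at an end of positive degree is given by Theorem \ref{loc}(iii).

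An end of degree zero contributes $O(\log r)$. For $K=1$ this follows from Lemma \ref{reg}. For $K\le0$, Theorem \ref{loc} at the other end shows that one of the circles $\cC_i$ lies in $\Sigma_K$. In both alternatives of Lemma \ref{reg}, $g$ then stays in a compact subset of $\Sigma_K$ near the end of degree zero. There $ds_K^2$ is comparable to $ds_1^2$, and the same bound follows.

For $K\le0$ we have also shown that $g$ is bounded, so it is a fan map by Theorem \ref{hyp}. Together with Theorem \ref{loc}(ii), this proves (ii).

For the converse we may assume that $K=1$ or $c_1<2K$. Then there is a bounded disk $D_1$, with $\overline{D_1}\subset\Sigma_K$, whose boundary has geodesic curvature $-c_1/2$. Take a short arc of geodesic curvature $-c_2/2$ that starts at a point $q\in D_1$ and ends orthogonally at a point $p\in\partial D_1$.

If the Euclidean curvature of this arc is at most zero, let $\sigma$ be the reversed arc and take the fan $F(D_1,\sigma)$. Otherwise the arc runs counterclockwise on the boundary of a bounded disk $D_2$, and we take the double fan of $(D_1,D_2,p,q)$. Its second half is the region between the arc and its chord.

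In both cases the fan map has values in $\overline{D_1}$, so it gives a solution of $(P)$. By Corollary \ref{asy}, the ends with asymptotic values $p$ and $q$ have degrees $0$ and $1$. The solution is therefore not elementary, and $A(r)/\sqrt r$ has a finite positive limit. Replacing $v$ by $v(\lambda z)+2\log\lambda$ multiplies this limit by $\sqrt\lambda$.
\end{proof}

The range of $(c_1,c_2)$ that admits solutions of finite area was found in \cite[Corollary 2]{GJM}. For $K=-1$ we can now drop the restriction on the area.

\begin{corollary}\label{exist}
For $K=-1$, problem $(P)$ has a solution if and only if
\[
\min(c_1,c_2)<-2,\qquad\text{or}\qquad c_1+c_2<0,\qquad\text{or}\qquad\{c_1,c_2\}=\{-2,2\}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{gap} we may assume that $k_i=-c_i/2\le1$ for $i=1,2$. For the positive function $U(x,y)=e^{-x-v(e^{x+iy})/2}$ on $\R\times[0,\pi]$, problem $(P)$ reads
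\begin{equation}\label{U}
U\Delta U-|\nabla U|^2=-1,\qquad U_y(x,0)=k_1,\qquad U_y(x,\pi)=-k_2 .
\end{equation}
If $k_1+k_2>0$, a solution is $U=e^{\gamma x}+\gamma^{-1}\sin(\gamma y+\phi)$, with $\phi=\arccos k_1$ and $\gamma\pi+\phi=\arccos(-k_2)$. If $k_1=-k_2=\pm1$, take $U=4\pm y$.

Conversely, any solution is elementary by Theorem \ref{hyp}, so $\tau=-2\widetilde Q$ is a real constant. The identity $U_{ww}=-\frac12\widetilde QU$ gives $U_{xy}=0$ and $U_{xx}-U_{yy}=\tau U$. Hence, for some constant $b$,
\[
U=X(x)+Y(y),\qquad X''=\tau X+b,\qquad Y''=b-\tau Y .
\]
We normalize $\inf X=0$, so that $Y\ge0$.

If the infimum is not attained, then $\tau>0$, $b=0$ and $X=Ce^{\pm\sqrt\tau x}$. By \eqref{U}, $Y\not\equiv0$. So $k_1+k_2=\tau\int_0^\pi Y>0$.

If it is attained, evaluating at a minimum point of $X$ gives $b\ge0$, $Y>0$ and
\[
Y'^2-1=Y(b+Y'').
\]
Suppose that $k_1+k_2\le0$. Then there is $l\in[-1,1]$ with $Y'(0)\le l\le Y'(\pi)$, and hence a point where $Y'=l$ and $Y''\ge0$. At that point the last identity forces $l^2=1$ and $b=Y''=0$. So $\tau=0$ and $Y'\equiv\pm1$, that is, $k_1=-k_2=\pm1$.
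\end{proof}

\section{Other numbers of boundary singularities}

When the origin is not singular, the classification for $K=-1$ becomes fully explicit. The cases $c\ge-2$ below are known \cite{GM,LMR}, and a member of the third family appears in \cite[Section 2.2]{LMR}. The new point is that the list is complete for $c<-2$.

\begin{corollary}\label{smooth}
Let $K=-1$ and $k=-c/2$. The solutions $v\in C^2(\overline{\R^2_+})$ of \eqref{lio} are exactly the functions $v=-2\log U$, where
\begin{align*}
U&=t+\lambda&&(k=1),\\
U&=\frac{(s-s_0)^2+(t+k\lambda)^2-\lambda^2}{2\lambda}&&(k>1),\\
U&=\frac{b\cos\lambda(s-s_0)+\sqrt{b^2+k^2-1}\,\cosh\lambda t+k\sinh\lambda t}{\lambda}&&(k>1),
\end{align*}
with $\lambda>0$, $b\ge0$ and $s_0\in\R$.
\end{corollary}

\begin{proof}
The problem is equivalent to $U>0$, $U\Delta U-|\nabla U|^2=-1$ and $U_t(s,0)=k$. The listed functions satisfy these conditions.

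For any solution, $Q$ is entire. By Theorem \ref{loc}(ii) and Liouville's theorem, it is a nonnegative constant. From $U_{zz}=-\frac12QU$ we get $U_{st}=0$ and $U_{ss}-U_{tt}=-2QU$.

If $Q=0$, then $U$ is a multiple of $s^2+t^2$ plus an affine function. The three conditions give the first two families.

If $2Q=\lambda^2>0$, then $\lambda U=b\cos\lambda(s-s_0)+Y(t)$ with $b\ge0$. Here $Y=d\cosh\lambda t+k\sinh\lambda t$ and $d^2=b^2+k^2-1$. Positivity means that $Y>b$ for $t\ge0$. So $d>0$, and $Y'^2=\lambda^2(Y^2-b^2+1)>\lambda^2$. Since $Y$ stays positive, we must have $Y'>\lambda$, which gives $k>1$.
\end{proof}

Finally, let $-\infty=q_0<q_1<\dots<q_{n-1}<q_n=\infty$, and consider
\begin{equation}\label{npts}
\Delta v+2Ke^v=0\ \text{ in }\R^2_+,\qquad v_t=c_je^{v/2}\ \text{ on }(q_j,q_{j+1}),\quad 0\le j<n .
\end{equation}
The solutions of finite area are described in \cite[Section 7]{GJM}.

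\begin{corollary}\label{many}
Let $v\in C^2(\overline{\R^2_+}\setminus\{q_1,\dots,q_{n-1}\})$ solve \eqref{npts}.
\begin{enumerate}
\item[(i)] If $K=-1$, then
\[
Q=a_0+\sum_{j=1}^{n-1}\sum_{l=1}^4\frac{a_{jl}}{(z-q_j)^l},\qquad a_0,a_{jl}\in\R .
\]
Thus the solutions, for all values of the $c_j$ together, depend on at most $4n$ real parameters. If all $c_j\ge-2$, then $Q\,dz^2$ has at most double poles on $\overline\C$.
\item[(ii)] If $K=1$, the area grows at most polynomially at each of $q_1,\dots,q_n$ if and only if $Q$ is rational. Every real rational function whose finite poles lie among the $q_j$ occurs as $Q$, for suitable constants $c_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{loc} at each $q_j$. This gives the form of $Q$ in (i), and the ``only if'' part of (ii). In (i) there are $4n-3$ coefficients. Given $Q$, the map $g$ is determined up to a M\"obius transformation, which leaves three parameters modulo isometries.

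For $K=1$, Steps 2 and 4 of the proof of Theorem \ref{loc} use only that $Q$ is meromorphic. Together with Lemma \ref{reg}, they give the ``if'' part of (ii). Finally, let $Q$ be a real rational function as in the statement. Equation \eqref{ode} has a real basis of solutions on each interval $(q_j,q_{j+1})$. So a solution of $\{g,z\}=Q$ maps each interval into a circle, and \eqref{rep} solves \eqref{npts}.
\end{proof}

\begin{thebibliography}{DGHP}

\bibitem[BEL]{BEL} W. Bergweiler, A. Eremenko, J. Langley, On conformal metrics of constant positive curvature in the plane, arXiv:2208.04672.

\bibitem[DGHP]{DGHP} W. Dai, C. Gui, Y. Hu, S. Peng, Nonlinear Neumann boundary problems for $n$-Laplacian Liouville equation on a half space, arXiv:2602.06414.

\bibitem[Del]{Del} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991), 553--586.

\bibitem[EGLX]{EGLX} A. Eremenko, C. Gui, Q. Li, L. Xu, Rigidity results on Liouville equation, arXiv:2207.05587.

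\bibitem[GJM]{GJM} J.A. G\'alvez, A. Jim\'enez, P. Mira, The geometric Neumann problem for the Liouville equation, arXiv:1104.2454.

\bibitem[GM]{GM} J.A. G\'alvez, P. Mira, The Liouville equation in a half-plane, \emph{J. Differential Equations} 246 (2009), 4173--4187.

\bibitem[Hei]{Hei} M. Heins, On a class of conformal metrics, \emph{Nagoya Math. J.} 21 (1962), 1--60.

\bibitem[Hil]{Hil} E. Hille, \emph{Lectures on Ordinary Differential Equations}, Addison-Wesley, 1969.

\bibitem[JWZ]{JWZ} J. Jost, G. Wang, C. Zhou, Metrics of constant curvature on a Riemann surface with two corners on the boundary, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 437--456.

\bibitem[La1]{La1} J.K. Langley, Non-real zeros of derivatives of real meromorphic functions, arXiv:0903.2328.

\bibitem[La2]{La2} J.K. Langley, Bank--Laine functions, the Liouville transformation and the Eremenko--Lyubich class, arXiv:1804.04388.

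\bibitem[LX]{LX} J. Li, B. Xu, Isolated singularities of flat metrics on Riemann surfaces, arXiv:1908.04989.

\bibitem[LZ]{LZ} Y.Y. Li, M. Zhu, Uniqueness theorems through the method of moving spheres, \emph{Duke Math. J.} 80 (1995), 383--417.

\bibitem[LMR]{LMR} R. L\'opez-Soriano, A. Malchiodi, D. Ruiz, Conformal metrics with prescribed Gaussian and geodesic curvatures, arXiv:1806.11533.

\bibitem[Nev]{Nev} R. Nevanlinna, \"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten, \emph{Acta Math.} 58 (1932), 295--373.

\bibitem[Nit]{Nit} J. Nitsche, \"Uber die isolierten Singularit\"aten der L\"osungen von $\Delta u=e^u$, \emph{Math. Z.} 68 (1957), 316--324.

\bibitem[Ou]{Ou} B. Ou, A uniqueness theorem for harmonic functions on the upper-half plane, \emph{Conform. Geom. Dyn.} 4 (2000), 120--125.

\bibitem[Zha]{Zha} L. Zhang, Classification of conformal metrics on $\R^2_+$ with constant Gauss curvature and geodesic curvature on the boundary under various integral finiteness assumptions, \emph{Calc. Var. Partial Differential Equations} 16 (2003), 405--430.

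\end{thebibliography}
\end{document}
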